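# Universality and growth of Garside structures on torus knot and link groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobet constructed a new Garside monoid for each torus knot group. We place it in an explicit family, of at least rational Catalan size, in which the Garside property is characterized exactly. We then consider any torus knot or link group $G(n,m)$ other than $G(2,p)$ with $p$ prime. We prove that every finite lattice is the lattice of divisors of a simple element in some Garside monoid for this group. We also prove that the group has $N^{\Theta(N)}$ non-isomorphic Garside monoids with at most $N$ simple elements.

## 1. Introduction

As in [Go2, Definition 2.6], a *Garside monoid* is a cancellative monoid with the following properties:

- the factorizations of each element into nontrivial factors have bounded length;
- any two elements have left and right lcms and gcds;
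- there is an element $\Delta$ whose left and right divisors coincide, are finite in number, and generate the monoid.

The divisors of $\Delta$ are the *simple* elements. A Garside monoid *for* $G$ is one whose group of fractions is isomorphic to $G$.

For $n,m\ge2$, the group of the $(n,m)$-torus link is
$$G(n,m)=\langle a_i\ (i\in\mathbb Z/n)\mid a_ia_{i+1}\cdots a_{i+m-1}\text{ is independent of }i\rangle ,$$
see [Ha2]. We have $G(n,m)\cong G(m,n)$. For coprime $n,m$ this is the torus knot group $\langle x,y\mid x^n=y^m\rangle$.

### Previous results

Dehornoy and Paris [DP] gave three Garside monoids for each torus knot group. Picantin [Pi1] gave another for each torus link group, and an infinite family for $G(3,4)$ (see [Go2, Example 3.2]).

Extending [Go1], Gobet [Go2, Theorem 6.4] proved that for coprime $n<m$,
$$\mathcal M(n,m)=\langle\rho_1,\dots,\rho_n\mid \rho_1\rho_n^{f_1}\rho_i=\rho_{i+1}\rho_n^{f_{i+1}-f_i}\ \ (1\le i<n)\rangle^+ \tag{1.1}$$
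is a Garside monoid for $G(n,m)$, with $\Delta=\rho_n^m$. Here $f_i=\lceil im/n\rceil-1$.

Since then, Haladjian [Ha1, Ha2] has constructed classical and dual Garside monoids for $J$-braid groups, and has shown that a link group is Garside exactly when its centre is nontrivial. Haettel and Huang [HH] constructed Garside structures on many products $H\times\mathbb Z$, including those with $H$ free.

To my knowledge, only a bounded number of Garside monoids has been recorded for a general torus knot group, and neither assertion of Theorem A was known for any group.

### New results

Let $\gamma_G(N)$ be the number of isomorphism classes of Garside monoids for $G$ that have a Garside element with at most $N$ divisors.

**Theorem A.** *Let $n,m\ge 2$, where $\{n,m\}$ is not of the form $\{2,p\}$ with $p$ prime. Put $G=G(n,m)$.*

1. *For every finite lattice $K$ there is a Garside monoid for $G$, with $O(|K|^2)$ simple elements, in which the left divisors of some simple element form a lattice isomorphic to $K$.*
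2. *There are constants $c,C>0$ such that $N^{cN}\le\gamma_G(N)\le N^{CN}$ for all large $N$.*

The constants depend on $n$ and $m$. By [Ha2], the theorem covers every link group that is Garside, except $\mathbb Z$ and the groups $G(2,p)$. It covers the complex braid groups of $G_{12}$, $G_{13}$ and $G_{22}$ and the nonabelian dihedral Artin groups of even type, all considered in [Go2].

The theorem is false for $G(2,2)=\mathbb Z^2$, since abelian lattice-ordered groups are distributive. I do not settle whether it holds for $G(2,p)$ with $p$ an odd prime.

The second theorem applies to all torus knots and contains Gobet's theorem. Let $n,m\ge2$ be coprime and put $z=x^n=y^m$. Let $\deg\colon G(n,m)\to\mathbb Z$ be the homomorphism with $\deg x=m$ and $\deg y=n$. Call a partial order $P$ on
$$\Omega=\{1,x,\dots,x^{n-1},y,\dots,y^{m-1},z\}$$
*admissible* if it contains the chains $1<x<\dots<x^n$ and $1<y<\dots<y^m$, and $\deg$ is strictly increasing on it. Let $M(P)\subset G(n,m)$ be the submonoid generated by the elements $u^{-1}v$ with $u\le_Pv$.

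**Theorem B.**

1. *The map $P\mapsto M(P)$ is a bijection from admissible orders to the submonoids generated by $x$, $y$ and a set of positive-degree elements of the form $x^ay^b$ or $y^bx^a$, with $a,b\in\mathbb Z$.*
2. *The monoid $M(P)$ is presented by generators $[u,v]$, for $u\le_Pv$, and relations*
$$[u,v][v,w]=[u,w],\qquad [x^a,x^{a'}]=[1,x]^{a'-a},\qquad [y^b,y^{b'}]=[1,y]^{b'-b}.$$
3. *The monoid $M(P)$ is Garside if and only if $P$ is a lattice. In that case $z$ is a Garside element and the group of fractions is $G(n,m)$.*
4. *There are at least $\frac1{n+m}\binom{n+m}{n}$ admissible lattices. For $n<m$, one of them gives $\mathcal M(n,m)$.*

Section 2 proves Theorem B. Sections 3–7 prove Theorem A and are independent of Section 2.

Several ideas come from earlier work. Lemma 2.1 is an order-theoretic relative of Picantin's amalgamation theorem [Pi2]. Germs and Proposition 3.1 are standard [DDGKM, Chapter VI], and the bowtie test for lattices is used in [BM]. Garside structures arising from triangular presentations appear in [HH]. The monoid of intervals of a poset is studied in [DW].

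## 2. Gluing along chains: proof of Theorem B

A *labelling* of a poset in a monoid assigns an element $[u,v]$ to each pair $u\le v$, so that $[u,u]=1$ and $[u,v][v,w]=[u,w]$.

**Lemma 2.1.** *Let $A$ and $B$ be posets inducing the same order on $C=A\cap B$. Suppose that $C\cong\mathbb Z$ and that every element of $A$ or $B$ lies between two elements of $C$. Give $U=A\cup B$ the transitive relation generated by the two orders.*

*(a) $U$ is a poset with $A$ and $B$ as induced subposets, and there is an order-preserving retraction $U\to A$.*

*(b) If $A$ and $B$ are lattices, then $U$ is a lattice with $A$ and $B$ as sublattices.*

*(c) Labellings of $A$ and $B$ that agree on $C$ extend to a labelling of $U$.*

*Proof.* (a) An increasing sequence that leaves $A$ and returns does so at elements $c\le c'$ of $C$, so the excursion can be removed. The same holds for $B$. Thus the orders on $A$ and $B$ are unchanged. For $u,v$ on different sides, $u\le v$ holds if and only if $u\le c\le v$ for some $c\in C$. Antisymmetry follows.

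Let $u^+$ be the least element of $C$ above $u$. Put $\mathrm{pr}_A(u)=u$ for $u\in A$, and $\mathrm{pr}_A(u)=u^+$ for $u\in B$. This is the least element of $A$ above $u$, so $\mathrm{pr}_A$ preserves order. Define $\mathrm{pr}_B$ likewise.

(b) The least common upper bound of $u,v$ in $A$ is $\alpha=\mathrm{pr}_Au\vee\mathrm{pr}_Av$. The least one in $B$ is $\beta=\mathrm{pr}_Bu\vee\mathrm{pr}_Bv$. If one of them lies in $C$, it is above the other, and the other is the join in $U$.

If $u,v\in A$, then $\beta\in C$. If $u,v\in B$, then $\alpha\in C$. Now let $u\in A$ and $v\in B$. Either $u^+\le v^+$ and $\alpha=v^+$, or $v^+\le u^+$ and $\beta=u^+$. Meets are treated dually.

(c) For $u\le v$ on different sides put $[u,v]=[u,c][c,v]$, where $c\in C$ lies between them. Any two choices of $c$ are comparable, so they give the same value. Multiplicativity follows by inserting an element of $C$ at each change of side. ∎

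Write $G=G(n,m)$ and fix an admissible order $P$. Order
$$E=\langle x\rangle\cup\langle y\rangle=\bigcup_{k\in\mathbb Z}z^k\Omega$$
by stacking copies of $P$, the top of each being the bottom of the next. This order is invariant under $z$. It is a lattice exactly when $P$ is.

The Bass–Serre tree of $G=\langle x\rangle*_{\langle z\rangle}\langle y\rangle$ has vertices $g\langle x\rangle$, $g\langle y\rangle$ and edges $g\langle z\rangle$. The union of the two ends of $g\langle z\rangle$ is $gE$, which we order by translation. A vertex coset receives the same order, isomorphic to $\mathbb Z$, from all incident edges.

Enumerate the edges, starting with $\langle z\rangle$, so that each initial segment spans a subtree. Let $U_k$ be the union of the sets $gE$ for the first $k$ edges.

Each $h\in G$ lies in exactly two vertex cosets, namely the ends of $h\langle z\rangle$. Hence the next set $gE$ meets $U_k$ in exactly one vertex coset $C$. Adjacent vertex cosets share a subset that is unbounded in both directions in each. So every element of $U_k$ or $gE$ lies between two elements of $C$, and Lemma 2.1 applies at every step.

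In the limit we obtain a partial order on $G$ generated by the orders on the sets $gE$. That is,
$$g\le h\iff g^{-1}h\in M(P).$$
This order induces $P$ on $\Omega$, and it is a lattice order if $P$ is. Composing the retractions of Lemma 2.1 gives an order-preserving retraction $G\to E$.

**Proof of (1).** We have just seen that $M(P)$ determines $P$.

An element $x^ay^b$ or $y^bx^a$ of positive degree can be written $u^{-1}v$ with $u,v\in E$, $0\le\deg u<nm$ and $\deg u<\deg v$. If $\deg v>nm$, then $u^{-1}v=(u^{-1}z)(z^{-1}v)$ is a positive word in $x,y$. Otherwise $u,v\in\Omega$. The relations $u<v$ obtained in this way from a given generating set, together with the two chains, generate the required admissible order.

**Proof of (2).** Let $\widehat M$ be the presented monoid. It maps onto $M(P)$ by $[u,v]\mapsto u^{-1}v$.

Label $E$ in $\widehat M$ by cutting intervals at the powers of $z$, and translate this labelling to each $gE$. By the last two families of relations, the labellings agree on vertex cosets. So they extend to a labelling of $G$.

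A word in the generators with image $g$ is the sequence of labels of a chain from $1$ to $g$. It therefore equals $[1,g]$ in $\widehat M$. This proves injectivity.

**Proof of (3).** If $M(P)$ is Garside, any two elements of $G$ have a join. The same then holds in the retract $E$, so $P$ is a lattice.

Conversely, let $P$ be a lattice. Then $G$ is a lattice, so left divisibility on $M(P)$ is a lattice order. So is right divisibility, because $g$ right-divides $h$ exactly when $h^{-1}\le g^{-1}$.

The degree bounds the lengths of factorizations and shows that $z$ has finitely many divisors. Its left and right divisors coincide because it is central. Each generator divides it, since $z=(u^{-1}v)(v^{-1}z)u$. Finally, $M(P)$ generates $G$.

**Proof of (4).** Consider the integer sequences $b_1\le\dots\le b_{n-1}\le m$ with $b_a>am/n$. These encode the rational Dyck paths, of which there are $\frac1{n+m}\binom{n+m}{n}$.

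Adding to the two chains the relations $x^a<y^b$ for $b\ge b_a$ gives an admissible order. It is a lattice, because the elements above any $y^b$ with $b\ge1$ form a chain.

For the smallest sequence, and $1\le i\le n$, we have $x^{n-i}<y^b$ exactly when $b\ge m-f_i$. The assignment
$$\rho_i\mapsto[x^{n-i},y^{m-f_i}]=x^iy^{-f_i}$$
respects (1.1). In $\mathcal M(n,m)$ put $X=\rho_1\rho_n^{f_1}$. Then (1.1) gives $X^i=\rho_i\rho_n^{f_i}$ by induction, so the formulas
$$[x^a,x^{a'}]\mapsto X^{a'-a},\qquad [y^b,y^{b'}]\mapsto\rho_n^{b'-b},\qquad [x^{n-i},y^b]\mapsto\rho_i\rho_n^{b-m+f_i}$$
agree where they overlap. By (1.1) they respect the relations in (2). They define the inverse homomorphism. ∎

## 3. Germs and their unions

A *germ* is a finite set $S$ with distinct elements $1,\Delta$ and a partial product satisfying the following axioms.

- **(G1)** $1$ is a two-sided unit. If one of $(rs)t$ and $r(st)$ is defined, so is the other, and they are equal.
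- **(G2)** The product is cancellative on both sides, and $st=1$ implies $s=t=1$.
- **(G3)** For each $s$ there is an element $\partial s$ with $s\,\partial s=\Delta$.

By cancellation, $\partial$ is a permutation of $S$. Put $\phi=\partial^2$. Write $s\le u$ if $u=st$ for some $t$. This is a partial order with minimum $1$ and maximum $\Delta$. The axioms give
$$st=u\iff t\,\partial u=\partial s. \tag{3.1}$$
Hence $st$ is defined exactly when $t\le\partial s$, and $t\mapsto st$ is an order isomorphism from $[1,\partial s]$ to $[s,\Delta]$.

We call $S$ a *Garside germ* if $\le$ is a lattice order. By (3.1), $\partial$ is an anti-isomorphism from left to right divisibility. So the opposite of a Garside germ is a Garside germ.

The elements of $S^\circ=S\setminus\{1,\Delta\}$ are called *proper*, and the minimal ones are *atoms*. If $a$ is an atom, then $\partial a$ is maximal in $S^\circ$. Indeed, if $\partial a\le\partial s$, write $s\,\partial a=\partial r$. Then $a=rs$ by (3.1), so $s\in\{1,a\}$.

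Let $\Lambda(S)$ be the comparability graph of $S^\circ$. We will use the *bowtie test*: a finite bounded poset is a lattice if, whenever $s,t\le u,v$, there is $w$ with $s,t\le w\le u,v$. This condition can fail only when $s,u,t,v$ form a 4-cycle in $\Lambda(S)$.

Let $M(S)$ and $G(S)$ be the monoid and the group generated by $S$, with unit $1$ and with the defined products as relations. In both, $s\Delta=\Delta\phi(s)$.

We include a proof of the following standard fact, because our germs need not carry an additive length function.

**Proposition 3.1.** *If $S$ is a Garside germ, then $M(S)$ is a Garside monoid for $G(S)$. Its lattice of simple elements is $(S,\le)$.*

*Proof.* Put $M=M(S)$. By (G1), the defining relations preserve whether a word has a product in $S$, and preserve its value. So $S$ embeds in $M$, is closed under divisors, and has the same divisibility relations in $M$. Thus $S$ is the set of left divisors, and of right divisors, of $\Delta$. Also $fg=1$ implies $f=g=1$.

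For $s,h\in S$, define $s*h$ and $\varepsilon(s,h)$ by
$$s*h=s(\partial s\wedge h),\qquad h=(\partial s\wedge h)\,\varepsilon(s,h).$$
Suppose $st$ is defined. Then $\partial s=t\,\partial(st)$ and $\partial(st)\le\partial t$, so $\partial s\wedge(t*h)=t(\partial(st)\wedge h)$. It follows that
$$(st)*h=s*(t*h),\qquad \varepsilon(st,h)=\varepsilon(s,t*h)\,\varepsilon(t,h).$$
Hence $s\cdot(h,g)=(s*h,\varepsilon(s,h)g)$ defines an action of $M$ on $S\times M$.

Write $g\cdot(1,1)=(H(g),T(g))$. By induction $g=H(g)T(g)$. Every left divisor of $g$ in $S$ is at most $H(g)$, since $s\le s*h$.

The pair $s\cdot(h,g)$ and the element $s$ determine $\partial s\wedge h$ and $\varepsilon(s,h)g$, and hence determine $hg$. So $s$ and $sg$ determine $g$. Thus $M$ is left cancellative, and by symmetry it is cancellative.

If $f\in S^k$, the action formula gives $T(fg)\in S^k\,T(g)$. Since $T(s)=1$ for $s\in S$, we get $T(S^k)\subset S^{k-1}$. If $fg\in S^k$, then $T^k(g)$ right-divides $T^k(fg)=1$, so $g\in S^k$. Each element therefore has finitely many right divisors, and likewise finitely many left divisors. Its factorizations have bounded length.

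If $s,t\in S$ left-divide $g$, then $s\vee t\le H(g)$. So $s\vee t=su=tv$ is their lcm in $M$, with $u,v\in S$. Filling a rectangular grid with such squares gives the right lcm of any two words. The left gcd is the lcm of the finitely many common left divisors. The other side is symmetric. ∎

**Lemma 3.2 (union).** *Let $S_1,S_2$ be Garside germs with the same $1$ and $\Delta$, and put $J=S_1^\circ\cap S_2^\circ$. Assume:*

- **(U1)** *The two maps $\partial$ preserve $J$ and agree on it.*
- **(U2)** *Each element of $J$ is minimal in both $S_1^\circ$ and $S_2^\circ$, or maximal in both.*
- **(U3)** *The graphs $\Lambda(S_1)$ and $\Lambda(S_2)$ have no common edge, and every 4-cycle in their union lies in one of them.*

*Then $S_1\cup S_2$, with the union of the two products, is a Garside germ. Its order is the union of the two orders.*

*Proof.* The products $1s$, $s1$ and $s\,\partial s$ are consistent by (U1). Any other product $st=u$ in $S_i$ gives the edges
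$$\{s,u\},\qquad\{t,\partial s\},\qquad\{\partial u,\partial t\}$$
of $\Lambda(S_i)$. There is no common edge, so any two of $s,t,u$ determine $i$, and therefore determine the third. Thus the product is well defined and satisfies (G2) and (G3).

For (G1), let $r,s,t\ne1$. Suppose $(rs)t$ is defined, with the inner product in $S_1$ and the outer one in $S_2$. Then $rs\in J$ is not minimal in $S_1^\circ$, so it is maximal in $S_2^\circ$. Hence $t=\partial(rs)$, and both products hold in $S_1$.

Suppose instead that $r(st)$ is defined in this way. Then $st$ is maximal in $S_2^\circ$ and $st\le\partial r\neq\Delta$ there. So $st=\partial r$, and again both products hold in $S_1$. The roles of $S_1$ and $S_2$ are symmetric, so (G1) follows.

The order is the union of the two orders by definition. The bowtie test holds by (U3). ∎

We use two kinds of building blocks.

**Periodic germs.** Let $Q$ be a lattice with finite intervals. Let $\sigma,\tau$ be commuting automorphisms such that $p<\sigma p$ for all $p$, and $\langle\tau\rangle$ acts freely with finitely many orbits.

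The proper elements of $S(Q,\sigma,\tau)$ are the $\tau$-orbits of pairs $(p,q)$ with $p<q<\sigma p$. Put $(p,p)=1$ and $(p,\sigma p)=\Delta$, and define
$$(p,q)(q,r)=(p,r)\quad\text{when }r\le\sigma p.$$
The axioms are immediate, with $\partial(p,q)=(q,\sigma p)$. The proper part is the disjoint union of the open intervals between $p$ and $\sigma p$, for $p\in Q/\tau$. So this is a Garside germ.

Taking $Q=\mathbb Z$, $\sigma(p)=p+m$ and $\tau(p)=p+n$ gives a germ $C(n,m)$ with atoms $a_i=(i,i+1)$ and group $G(n,m)$.

**Triangle germs.** Let $\phi$ be a permutation of a finite set $A$. Let $R\subset A^3$ be invariant under the *rotation* $(a,b,c)\mapsto(b,c,\phi a)$.

Take as proper elements $A$ and a disjoint copy $\partial A$, with $\partial(\partial a)=\phi a$. Besides $1s$, $s1$ and $s\,\partial s$, define $bc=\partial a$ for $(a,b,c)\in R$. Draw one edge $\{\partial a,b\}$ for each $(a,b,c)\in R$.

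If this graph has no multiple edges and no 4-cycles, we obtain a Garside germ whose graph $\Lambda$ is the one just drawn. Indeed, any two entries of a triple determine the third, so the product is well defined and cancellative. Rotation invariance gives (G1), and the bowtie test is vacuous. The group of the germ is
$$\langle A,\Delta\mid a\Delta=\Delta\phi(a)\ \ (a\in A),\quad abc=\Delta\ \ ((a,b,c)\in R)\rangle. \tag{3.2}$$

## 4. Seeds

A *seed* is a Garside germ $S_0$ with chosen atoms $b_i$, indexed by $i\in\mathbb Z/\nu$ with $\nu\ge2$, satisfying three conditions. The $2\nu$ elements $b_i,\partial b_i$ are distinct. There is $\mu$ with $\phi b_i=b_{i+\mu}$ for all $i$. Finally:

$(*)$ If $\partial b_i$ and $b_j$ are at distance at most $3$ in $\Lambda(S_0)$, then $\nu\ge3$ and $j=i+1$.

**Proposition 4.1.** *Each group in Theorem A is the group of a seed.*

*Proof.* Up to exchanging $n$ and $m$, there are three cases.

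**Case 1: $n,m\ge3$.** Take $C(n,m)$ with $b_i=a_i$. The graph has $n$ components. The $j$-th contains $a_j$ and $\partial a_{j-1}$, and these differ because $m\ge3$.

**Case 2: $m=2$ and $n=2\nu\ge4$.** Take $C(n,2)$ with $b_i=a_{2i}$. Then $\partial b_i=a_{2i+1}$, and the graph has no edges.

**Case 3: $n=2$ and $m=\nu k$, with $\nu,k\ge3$ odd.**

*An auxiliary germ.* We first define a germ $S_1$ in which $\Delta$ has rank four. Indices lie in $\mathbb Z/\nu$. The elements of rank one are $y,c_i,d_i$. Those of rank two, with all their nontrivial factorizations, are
$$p_i=c_iy=c_{i-1}d_i,\qquad q_i=yc_i=d_ic_{i+1},\qquad u_i=c_id_i,\qquad w_i=d_ic_i. \tag{4.1}$$
Those of rank three are symbols $\partial a$, for $a$ of rank one.

On rank two, let $\partial$ add $1$ to the index. Let $\phi=\partial^2$ fix $y$ and add $2$ to all indices. The products are $1s$, $s1$, $s\,\partial s$ and, for each factorization $ab=s$ in (4.1),
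$$ab=s,\qquad b\,\partial s=\partial a,\qquad \partial s\,\phi(a)=\partial b.$$

In (4.1), any two of $a,b,s$ determine the third. So the product is well defined and satisfies (G2). Associativity for triples of total rank four holds by construction.

For total rank three, let $W$ be the set of four-letter words obtained by expanding $s\,\partial s$ using (4.1), with $s$ of rank two. For $a,b,c,e$ of rank one,
$$a(bc)=\partial e\iff eabc\in W,\qquad (ab)c=\partial e\iff abc\,\phi(e)\in W.$$
So we need $W$ to be invariant under the rotation $eabc\mapsto abc\,\phi(e)$. Up to shifting all indices, $W$ has ten words, and rotation permutes them as follows:
$$\begin{aligned}
&c_iyc_{i+1}y\leftrightarrow yc_iyc_{i+1},\\
&c_{i-1}d_ic_id_{i+1}\leftrightarrow d_ic_id_{i+1}c_{i+1},\\
&c_iyc_id_{i+1}\to yc_id_{i+1}c_{i+2}\to c_{i-1}d_ic_{i+1}y\to d_ic_{i+1}yc_{i+1}\to c_iyc_id_{i+1},\\
&c_id_ic_{i+1}d_{i+1}\leftrightarrow d_ic_{i+1}d_{i+1}c_{i+2}.
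\end{aligned}\tag{4.2}$$
Thus $S_1$ is a germ.

Its proper part has two components. Their cover relations are listed in the two rows below:
$$\begin{aligned}
&c_{i-1},c_i<p_i<\partial y,\partial d_{i-1}; &\qquad& c_i<u_i<\partial d_{i-1};\\
&y,d_i<q_i<\partial c_{i-1},\partial c_i; && d_i<w_i<\partial c_{i-1}.
\end{aligned}$$
Since $\nu\ge3$, the only incomparable pairs with more than one proper common upper bound are $\{c_{i-1},c_i\}$ and $\{y,d_i\}$. They have joins $p_i$ and $q_i$. So $S_1$ is a Garside germ.

*The seed.* Let $S_2$ be the chain germ $\{1,y,\dots,y^k=\Delta\}$. Form $S_0=S_1\cup S_2$ with $J=\{y,\partial y\}$, where $\partial y=y^{k-1}$. The two elements of $J$ lie in different components of $\Lambda(S_1)$, so Lemma 3.2 applies.

A path from $d_j$ to $\partial d_i$ must pass through $y$ and $\partial y$. Its length is at least $2+1+2$. Thus $S_0$ is a seed with $b_i=d_i$.

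*Its group.* The group $G(S_0)$ is generated by $y,c_i,d_i$, subject to every word of $W$ being equal to $\Delta=y^k$. We claim that the relations
$$p_i=c_iy=c_{i-1}d_i,\qquad p_ip_{i+1}=y^k$$
suffice. They imply that $\Delta^{-1}a\Delta=\phi(a)$ for every generator $a$, so rotation preserves equality to $\Delta$. This gives the first three lines of (4.2). Comparing $yc_iyc_{i+1}$ with $d_ic_{i+1}yc_{i+1}$ then gives $yc_i=d_ic_{i+1}$, and the fourth line follows.

Eliminating $c_i$ and $d_i$ leaves $\langle y,p_i\mid p_ip_{i+1}=y^k\rangle$. Write $\nu=2h+1$ and eliminate $p_1,\dots,p_{\nu-1}$. The remaining relation is $p_0=\Delta^{-h}p_0^{-1}\Delta^{h+1}$. With $x=p_0\Delta^h$, it reads $x^2=y^{\nu k}$. ∎

## 5. Enlarging a seed without changing its group

Fix a seed $S_0$, an integer $r\ge1$ and a permutation $\pi$ of $\{1,\dots,r\}$. Define elements of $\mathbb Z/\nu$ by
$$\alpha_0=0,\qquad \alpha_{k+1}=\mu-2\alpha_k+1.$$

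Take letters $b_{k,i}$ for $0\le k\le8r$ and $e_{j,i}$ for $1\le j\le r$, where $i\in\mathbb Z/\nu$. Put $b_{0,i}=b_i$; the other letters are new. Let $\phi$ add $\mu$ to $i$. We call $k$ the *level* of $b_{k,i}$ and $\partial b_{k,i}$.

Let $R_\pi$ be the closure under rotation of the triples
$$(b_{k,i},\,b_{k,i+\alpha_k},\,b_{k+1,i+\alpha_k})\quad(0\le k<8r),\qquad (b_{4j,i},\,b_{4(r+\pi(j)),i},\,e_{j,i}). \tag{5.1}$$

**Proposition 5.1.** *The set $R_\pi$ defines a triangle germ $S'_\pi$, and $S_\pi=S_0\cup S'_\pi$ is a Garside germ with $|S_0|+18\nu r$ elements. Moreover:*

*(a) $G(S_\pi)\cong G(S_0)$;*

*(b) the elements $e_{j,i}$ and $\partial e_{j,i}$ are pairwise at distance at least $4$ in $\Lambda(S_\pi)$.*

*Proof.* The graph of $R_\pi$ has the following edges, where $0\le k<8r$.

| Type | Edges |
|---|---|
| rungs | $\{\partial b_{k,i},\ b_{k,i+\alpha_k}\}$ |
| rails | $\{\partial b_{k,i},\ b_{k+1,i}\}$ and $\{\partial b_{k+1,i},\ b_{k,i+\mu-\alpha_k}\}$ |
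| chords | $\{\partial b_{4j,i},\ b_{4(r+\pi(j)),i}\}$ |
| pendant edges | $\{\partial b_{4(r+\pi(j)),i},\ e_{j,i}\}$ and $\{\partial e_{j,i},\ b_{4j,i+\mu}\}$ |

Forgetting $i$ makes this a $\nu$-fold covering of a simple graph. That graph is a ladder, missing its last rung, with chords and pendant edges added.

The chord endpoints in the quotient lie at distinct levels divisible by $4$. So a cycle containing a chord has length at least $5$, and the only 4-cycles of the quotient are the squares of the ladder.

Three sides of such a square lift to the path
$$\partial b_{k+1,i},\quad b_{k,i+\mu-\alpha_k},\quad \partial b_{k,i+\mu-2\alpha_k},\quad b_{k+1,i+\mu-2\alpha_k}.$$
No rung closes this path, because $\alpha_{k+1}\ne\mu-2\alpha_k$. The covering graph therefore has no 4-cycle, and $S'_\pi$ is a Garside germ.

Apply Lemma 3.2 with $J=\{b_i,\partial b_i:i\in\mathbb Z/\nu\}$. Conditions (U1) and (U2) hold by construction. The only new edges inside $J$ are the pairwise disjoint rungs $\{\partial b_i,b_i\}$. By $(*)$, none belongs to $\Lambda(S_0)$.

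Suppose a 4-cycle uses edges of both graphs. There are three possibilities.

- It has a vertex outside $S_0$. The only paths of length at most $3$ joining two elements of $J$ through such vertices are $\partial b_i,\ b_{1,i},\ \partial b_{1,i-\alpha_1},\ b_{i-1}$. So $\partial b_i$ and $b_{i-1}$ are adjacent in $\Lambda(S_0)$, contrary to $(*)$.
- It has exactly one new edge, a rung of level $0$. Then $\partial b_i$ and $b_i$ are at distance at most $3$ in $\Lambda(S_0)$, contrary to $(*)$.
- It has two rungs of level $0$, with indices $i$ and $j$. Distinct minimal elements are incomparable, so its other edges are $\{\partial b_i,b_j\}$ and $\{\partial b_j,b_i\}$. Then $(*)$ gives $j=i+1$, $i=j+1$ and $\nu\ge3$, which is impossible.

So (U3) holds and $S_\pi$ is a Garside germ.

For (a), use (3.2). Each new letter is the last entry of exactly one triple in (5.1), which defines it in terms of $\Delta$ and earlier letters. The relation $a\Delta=\Delta\phi(a)$ for a new letter follows inductively from these definitions. The relations for the rotated triples then follow too. So all new generators and relations can be eliminated.

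For (b), the elements in question are leaves attached to distinct, pairwise nonadjacent vertices. ∎

## 6. Every finite lattice occurs: proof of Theorem A(1)

Choose a seed for $G$. We may assume $|K|=r+1\ge3$, since smaller lattices occur in every nontrivial Garside monoid. Take $S_\pi$ for this $r$ and any $\pi$. Let $\ell$ be the order of $\mu$ in $\mathbb Z/\nu$.

Order $Q=\mathbb Z\times K$ lexicographically, and identify $K$ with $\{0\}\times K$. Let $\sigma$ add $1$ to the first coordinate, and put
$$S_K=S(Q,\sigma,\sigma^\ell).$$
Its proper elements are listed without repetition as $\partial^h(p,q)$, where $p<q$ in $K$ and $h\in\mathbb Z/2\ell$.

Choose a spanning tree of the Hasse diagram of $K$, with edges $t_j=(p_j,q_j)$ for $1\le j\le r$, where $q_j$ covers $p_j$. The $\partial$-orbits of $t_j$ and of $e_{j,0}$ both have size $2\ell$. Identify
$$\partial^ht_j=\partial^he_{j,0}\qquad(h\in\mathbb Z/2\ell),$$
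and let $J$ be the set of identified elements.

**The union is a Garside germ.** Condition (U1) holds by construction. For even $h$ the identified elements are atoms of both germs, and for odd $h$ they are maximal in both. This is (U2).

By Proposition 5.1(b), the two graphs have no common edge. A cycle using edges of both contains a path in $\Lambda(S_\pi)$ between distinct elements of $J$, and at least one other edge. Its length is at least $5$, so (U3) holds.

Thus $S=S_\pi\cup S_K$ is a Garside germ. It has $O(|K|^2)$ elements.

**The group is unchanged.** Let $\hat0,\hat1$ be the extreme elements of $K$. In $G(S_K)$ we have $(p,q)=(\hat0,p)^{-1}(\hat0,q)$ for $p\le q$ in $K$. Following the spanning tree shows that the $t_j$ and $\Delta$ generate $G(S_K)$. Hence $G(S_\pi)\to G(S)$ is surjective.

Define $g\colon Q\to G(S_\pi)$ by
$$g(\hat0)=1,\qquad g(q_j)=g(p_j)e_{j,0},\qquad g(\sigma p)=g(p)\Delta.$$
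This is possible because the $t_j$ form a spanning tree. The map $(p,q)\mapsto g(p)^{-1}g(q)$ is invariant under $\sigma^\ell$, since $\Delta^\ell$ commutes with all the $e_{j,0}$. So it is defined on $S_K$, and it respects products.

It sends $\Delta$ to $\Delta$ and $t_j$ to $e_{j,0}$, so it fixes $J$. It therefore defines a left inverse of $G(S_\pi)\to G(S)$. We conclude that $G(S)\cong G(S_\pi)\cong G$.

**The lattice $K$ occurs.** The element $(\hat0,\hat1)$ is not in $J$, because $|K|\ge3$. Its left divisors in $S$ are thus its left divisors in $S_K$, namely the $(\hat0,p)$ with $p\in K$. The germ $S_\pi$ adds no order relations among them, since the elements of $J$ are pairwise incomparable there. They form a lattice isomorphic to $K$, and Proposition 3.1 completes the proof. ∎

## 7. Counting: proof of Theorem A(2)

**Lower bound.** Fix a seed for $G$, an integer $r$, and a permutation $\pi'$. We bound the number of $\pi$ with $M(S_\pi)\cong M(S_{\pi'})$.

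By Proposition 5.1(b), $e_{1,0}\vee e_{1,1}=\Delta$. So $\Delta$ is the right lcm of all the atoms, and any monoid isomorphism preserves it. Such an isomorphism therefore induces a graph isomorphism $\theta\colon\Lambda(S_\pi)\to\Lambda(S_{\pi'})$.

Let $L$ be the subgraph formed by the rungs and rails. It does not depend on $\pi$. It has $2\nu(8r+1)$ vertices and at most $\nu$ components. The restriction $\theta|_L$ determines $\pi$, because
$$\pi(j)=j'\iff \theta(\partial b_{4j,0})\text{ is adjacent to }\theta(b_{4(r+j'),0}).$$

All vertex degrees in $\Lambda(S_{\pi'})$ are at most $D=|S_0|+4$. Choosing images along a spanning forest of $L$ shows that the number of possible restrictions is at most
$$|S_{\pi'}|^{\nu}\,D^{2\nu(8r+1)}\le C_1^r,$$
where $C_1$ depends only on the seed.

The monoids $M(S_\pi)$ thus represent at least $r!/C_1^r$ isomorphism classes. Taking $r=\lfloor(N-|S_0|)/(18\nu)\rfloor$ gives $\gamma_G(N)\ge N^{cN}$ for every $c<1/(18\nu)$ and all large $N$.

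**Upper bound.** We use three known facts.

1. A Garside monoid is presented by its simple elements and the relations $st=u$ that hold among them [DDGKM, Chapter VI, §1].
2. A torus link exterior is Seifert fibred with nonempty boundary. Its group therefore has a finite-index subgroup $F\times\mathbb Z$ with $F$ free of finite rank. In particular, $G$ embeds in $\mathrm{GL}_d(\mathbb R)$ for some $d$.
3. For $h$ polynomials of degree at most $\delta$ in $v$ variables, the set of those vanishing at a point takes at most $\binom{h\delta+v}{v}\le(h\delta+1)^v$ values as the point varies [RBG].

Number the simple elements of a Garside monoid for $G$, and view them as matrices $X_1,\dots,X_k$, with $k\le N$. By the first fact, the monoid is determined by which of the $k^3$ quantities $\|X_iX_j-X_l\|^2$ vanish. Here $\|\cdot\|^2$ is the sum of the squares of the entries.

These are polynomials of degree $4$ in $d^2k$ real variables. Hence
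$$\gamma_G(N)\le N\,(4N^3+1)^{d^2N}\le N^{CN}$$
for a suitable $C$ and all large $N$. ∎

**Remark.** For $m=3$ and $n\ge3$, the germs $S_\pi$ built from $C(n,3)$ are graded, with atoms of length $1$ and $\Delta$ of length $3$. So for $G(n,3)$, which includes the braid groups of $G_{12}$ and $G_{22}$, the growth $N^{\Theta(N)}$ is already attained by monoids with length-preserving relations.

## References

[BM] T. Brady, J. McCammond, *Braids, posets and orthoschemes*, Algebr. Geom. Topol. 10 (2010).

[DDGKM] P. Dehornoy, F. Digne, E. Godelle, D. Krammer, J. Michel, *Foundations of Garside Theory*, EMS Tracts in Mathematics 22, 2015.

[DP] P. Dehornoy, L. Paris, *Gaussian groups and Garside groups, two generalisations of Artin groups*, Proc. London Math. Soc. 79 (1999), 569–604.

[DW] P. Dehornoy, F. Wehrung, *Multifraction reduction III: the case of interval monoids*, J. Comb. Algebra 1 (2017).

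[Go1] T. Gobet, *On some torus knot groups and submonoids of the braid groups*, J. Algebra 607 (2022), 260–289.

[Go2] T. Gobet, *A new Garside structure on torus knot groups and some complex braid groups*, arXiv:2209.02291.

[HH] T. Haettel, J. Huang, *New Garside structures and applications to Artin groups*, arXiv:2305.11622.

[Ha1] I. Haladjian, *Braid groups of J-reflection groups and associated classical and dual Garside structures*, arXiv:2410.18828.

[Ha2] I. Haladjian, *J-braid groups are torus necklace groups*, arXiv:2503.13151.

[Pi1] M. Picantin, *Automatic structures for torus link groups*, arXiv:math/0111079.

[Pi2] M. Picantin, *Cyclic amalgams, HNN extensions, and Garside one-relator groups*, arXiv:1306.5724.

[RBG] L. Rónyai, L. Babai, M. K. Ganapathy, *On the number of zero-patterns of a sequence of polynomials*, J. Amer. Math. Soc. 14 (2001), 717–735.
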